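# Spinor Quantum Walks in a Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the quantum walk of two interacting atoms of arbitrary spin, bosons or fermions, on a chain with an arbitrary quadratic Zeeman shift, and we derive the long-time law of their spin mixing. At zero field, each pair of bound-state bands contributes exactly two frequencies at every nonzero coupling, with amplitudes that decay as $t^{-1/2}$. For spin-1 bosons in a field, we obtain the bound-state bands in closed form. Away from explicit resonances, the oscillation always dies out as a power law, but never faster than $t^{-1/2}$. At magic fields, given by the roots of a cubic, it decays no faster than $t^{-1/4}$. For weak spin-dependent interaction, a third frequency appears between two such fields. We also find the long-range spin correlations in closed form and show that they reverse sign when the spin-dependent and spin-independent interactions are equal. Finally, we extend the strong-coupling law of spin mixing to any number of atoms, with an error bound uniform in time.

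## I. Introduction

A continuous-time quantum walk (QW) replaces the diffusion of a classical walker by coherent, ballistic motion [1]. With several interacting walkers, QWs are computationally universal [2] and provide a simple setting for many-body dynamics. Two spinless bosons on a chain form bound pairs [3], their dynamics is known exactly [4], and their predicted correlations [5] have been seen with cold atoms [6].

Cold atoms also carry spin. A pair on an isolated lattice site undergoes coherent spin-changing collisions [7], which are controlled by the quadratic Zeeman shift $q$ [8]. The same spin mixing occurs for high-spin fermions [9].

Morita, Kubo, Tokura, and Yamashita [10] combined these two subjects. They solved the QW of two spin-1 bosons at $q=0$, where the components of total spin $F=0$ and $F=2$ evolve as independent spinless pairs. They derived two spin-mixing frequencies in the strong-interaction limit. At moderate interactions, they identified the frequencies by comparison with numerical data and neglected the interference of bound and scattering states. They also observed long-range spin correlations numerically. They left quadratic Zeeman shifts, higher spins, and fermions for future work.

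A field breaks the conservation of $F$ and makes the problem a multichannel one. Multichannel lattice pairs have been studied for a Feshbach resonance [11] and for coherently coupled two-level bosons [12], and we use the Green's function method familiar from Refs. [3,11]. Spin mixing at $q\neq0$ has been computed for isolated sites [13] and, numerically, for two atoms in a box [14]. Krapivsky, Luck, and Mallick analyzed the spreading of spinless bound pairs by stationary phase, and noted that a quartic dispersion gives a single walker a $t^{-1/4}$ amplitude [15]. To our knowledge, the long-time spin dynamics of walkers in a field has not been determined.

In this paper, we treat the three extensions proposed in Ref. [10] together. We bound the continuum contribution instead of neglecting it, which gives asymptotic laws with no strong-coupling assumption. All results are analytical.

The paper is organized as follows. Section II defines the model, and Sec. III solves the two-atom problem. Section IV treats spin mixing, Sec. V treats spin correlations, and Sec. VI concludes. Appendix A contains the remainder estimates, and Appendix B deals with $N$ atoms.

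## II. Model

We consider atoms of spin $f$ on an infinite chain, with $\hbar=1$ and $J>0$:

$$
\hat H=-J\sum_{i,m}(\hat b^\dagger_{i+1,m}\hat b_{i,m}+\text{h.c.})+q\sum_{i,m}m^2\hat n_{i,m}+\sum_{i,F,M}g_F\hat P^\dagger_{i,FM}\hat P_{i,FM}. \tag{1}
$$

Here $\hat P^\dagger_{i,FM}$ creates a normalized pair on site $i$ with total spin $F$ and projection $M$. For both statistics, only even $F$ occur. The linear Zeeman term is conserved and does not affect the observables below.

Two-atom wave functions that are odd in the relative coordinate evolve freely, so we consider even ones. As a spin basis we take the (anti)symmetrized states $|m,m'\rangle$, which we call channels and label by $a$. The Zeeman matrix $Z=\mathrm{diag}(\epsilon_a)$ has entries $\epsilon_a=q(m^2+m'^2)$. The interaction $V=\sum_Fg_F\Pi_F$ is real and symmetric, where $\Pi_F$ projects onto spin $F$.

The spin-1 Bose–Hubbard model has $g_2=U_0+U_2$ and $g_0=U_0-2U_2$. Its $M=0$ sector has two channels, $a=0$ for $|0,0\rangle$ and $a=1$ for $|1,-1\rangle$, with

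$$
Z=\begin{pmatrix}0&0\\0&2q\end{pmatrix},\qquad V=\begin{pmatrix}U_0&\sqrt2U_2\\ \sqrt2U_2&U_0-U_2\end{pmatrix}. \tag{2}
$$

On an isolated site, the populations oscillate without damping at the frequency

$$
\Omega=\sqrt{(U_2-2q)^2+8U_2^2}.
$$

We call the spin-1 parameters *nonresonant* if $U_2$ and the following three determinants are all nonzero:

$$
\begin{aligned}
D&=\det V=g_0g_2,\\
D_0&=\det(Z+V)=D+2qU_0,\\
D_1&=\det(Z+V-2q)=D-2q(U_0-U_2).
\end{aligned} \tag{3}
$$

This condition places no restriction on $J$.

## III. Exact solution

We separate the center of mass by writing $\Psi(i,j)=\int_{-\pi}^{\pi}\frac{dK}{2\pi}e^{iK(i+j)/2}\psi_K(i-j)$. The relative motion is governed by

$$
(H_K\psi)(r)=-\frac{\sqrt w}{2}[\psi(r+1)+\psi(r-1)]+Z\psi(r)+\delta_{r,0}V\psi(0), \tag{4}
$$

where $w=16J^2\cos^2(K/2)$. Channel $a$ has the scattering band $|E-\epsilon_a|\le\sqrt w$. We define diagonal matrices $S$ and $\Xi$ with entries

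$$
s_a(z)=\sqrt{(z-\epsilon_a)^2-w},\qquad \xi_a(z)=-\frac{\sqrt w}{z-\epsilon_a+s_a(z)},
$$

choosing the branch with $s_a\sim z$ at infinity. The velocity $v_a=\mathrm{Im}\,s_a(E+i0)$ is positive inside band $a$ and zero elsewhere.

The free resolvent is $\Xi^{|r-r'|}S^{-1}$. Since the interaction acts only at $r=0$, the Dyson equation closes:

$$
(z-H_K)^{-1}(r,r')=\Xi^{|r-r'|}S^{-1}+\Xi^{|r|}\,[G-S^{-1}]\,\Xi^{|r'|},\qquad G(z)=(S-V)^{-1}. \tag{5}
$$

Integrating $e^{-izt}$ times Eq. (5) around the spectrum gives the evolution of any initial state. In particular, two atoms released from the origin with normalized spin state $\chi$ have

$$
\psi_K(r,t)=\oint\frac{dz}{2\pi i}\,e^{-izt}\,\Xi^{|r|}G(z)\chi . \tag{6}
$$

**Bound states.** Outside the bands, the eigenstates are $\Xi^{|r|}u$ with $(S-V)u=0$. With $n$ channels there are at most $n$ of them. Indeed, each ordered eigenvalue of $\mathrm{Re}\,S(E+i0)-V$ is nondecreasing in $E$ and strictly increasing outside the bands, so it vanishes there at most once.

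For spin 1, the bound-state condition is $(s_0-U_0)(s_1-U_0+U_2)=2U_2^2$. We put $s_0=\sigma+qy$ and $s_1=\sigma-qy$, and use $s_0^2-s_1^2=4q(E-q)$. This gives the bands in closed parametric form:

$$
\sigma=U_0-\frac{U_2}{2}\pm\sqrt{2U_2^2+\Big(qy-\frac{U_2}{2}\Big)^2},\qquad E=q+\sigma y,\qquad w=(\sigma^2-q^2)(y^2-1). \tag{7}
$$

The physical points are those with $0\le w\le16J^2$ and $s_a(E-\epsilon_a)>0$ for both channels. At $q=0$ we recover $E^2=g_F^2+w$.

**Scattering states.** The algebraic function $\det(S-V)$ has finitely many zeros. By Eq. (5), $H_K$ therefore has finitely many eigenvalues and no singular continuous spectrum.

The interaction has finite rank, so the wave operators exist and are complete (the Kato–Rosenblum theorem [16]). Thus the continuum part of $\psi_K(t)$ approaches, in norm, the free evolution of a state $\psi^{\rm out}$.

To find this state, fix $0<k<\pi$ and set $E=\epsilon_a-\sqrt w\cos k$. The Fourier transform in $r$ obeys $\partial_t[e^{iEt}\hat\psi_a(k,t)]=-ie^{iEt}[V\psi(0,t)]_a$. We integrate with the factor $e^{-0t}$, which removes the bound part, and use Eq. (5). For a finitely supported initial state $\psi$, the result is

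$$
\hat\psi^{\rm out}_a(k)=\hat\psi_a(k)+\Big[VG(E+i0)\sum_r\Xi^{|r|}\psi(r)\Big]_a . \tag{8}
$$

For release from one site, the identity $1+VG=SG$ reduces this to $\hat\psi_a^{\rm out}=iv_a(G\chi)_a$.

## IV. Spin-mixing dynamics in quantum walks

### A. Analytical results

We release the pair from one site and measure a real observable $A=\mathrm{diag}(A_a)$, such as a population $\hat N_m$. Since $A$ commutes with the free Hamiltonian,

$$
[H_K,A]=\delta_{r,0}\Gamma,\qquad \Gamma=[V,A]. \tag{9}
$$

Let $E_j(K)$ be the distinct eigenvalues of $H_K$ and $Q_j$ their projectors. We write $|\chi\rangle$ for the state $\delta_{r,0}\chi$, and $\beta_j=\mathrm{Res}_{E_j}G\chi$ for the value of $Q_j|\chi\rangle$ at $r=0$. Equation (9) gives

$$
(E_j-E_l)\langle\chi|Q_jAQ_l|\chi\rangle=\beta_j^\dagger\Gamma\beta_l .
$$

Splitting the state into bound and continuum parts, we obtain

$$
\langle A\rangle_t=A_\infty+B(t)+R(t), \tag{10}
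$$

where

$$
A_\infty=\int\frac{dK}{2\pi}\Big[\sum_j\langle\chi|Q_jAQ_j|\chi\rangle+\sum_a\frac{A_a}{\pi}\int dE\,v_a\,|(G\chi)_a|^2\Big], \tag{11}
$$

$$
B(t)=\int\frac{dK}{2\pi}\sum_{j\ne l}\frac{\beta_j^\dagger\Gamma\beta_l}{E_j-E_l}\,e^{i(E_j-E_l)t}. \tag{12}
$$

The remainder has the following properties.

**(a)** For every spin, field, and interaction, $R(t)\to0$ as $t\to\infty$.

**(b)** Suppose that $\det[S(E+i0)-V]\neq0$ on the closed bands for all $K$. Then $R(t)=O(t^{-1})$.

**(c)** For the spin-1 problem (2) with any nonresonant parameters, $R(t)=O(t^{-3/4})$. This includes cases where a bound state dissolves into a band at some $K$.

To see (a), fix $K$. The bound–continuum terms vanish by the Riemann–Lebesgue lemma. The continuum term tends to $\langle\psi^{\rm out}|A|\psi^{\rm out}\rangle$, which is the last term of Eq. (11) because $dE=v_a\,dk$. Dominated convergence in $K$ completes the argument. Statements (b) and (c) are proved in Appendix A.

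The hypothesis of (b) holds at $q=0$ if all $g_F\ne0$, and by compactness it persists for small $q$. It also holds if $\min_F|g_F|>4J+\max_{a,b}|\epsilon_a-\epsilon_b|$, because the right side bounds $\|S\|$ on the bands.

### B. Two frequencies at zero field

Let $q=0$ and all $g_F\neq0$, with $f$ arbitrary. Then $E_F=\mathrm{sign}(g_F)\sqrt{g_F^2+w}$ and $\beta_F=(g_F/E_F)\Pi_F\chi$. Hence

$$
\langle A\rangle_t=A_\infty+2\,\mathrm{Re}\sum_{g_F>g_{F'}}\langle\chi|\Pi_FA\Pi_{F'}|\chi\rangle X_{FF'}(t)+O(t^{-1}), \tag{13}
$$

$$
X_{FF'}(t)=\int\frac{dK}{2\pi}\,\frac{g_Fg_{F'}}{E_FE_{F'}}\,\frac{g_F-g_{F'}}{\omega}\,e^{i\omega t},\qquad \omega=E_F-E_{F'}.
$$

The derivative $d\omega/dw=-\omega/(2E_FE_{F'})$ never vanishes. The only stationary points of $\omega(K)$ are therefore $K=\pi$ and $K=0$, where $d^2w/dK^2=8J^2$ and $-8J^2$, respectively. The corresponding frequencies are

$$
\omega_\pi=g_F-g_{F'},\qquad \omega_0=\bar E_F-\bar E_{F'},\qquad \bar E_F=\mathrm{sign}(g_F)\sqrt{g_F^2+16J^2}.
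$$

With $\eta=\mathrm{sign}(g_Fg_{F'})$, stationary phase [17] gives

$$
X_{FF'}=\sqrt{\frac{|g_Fg_{F'}|}{8\pi J^2\omega_\pi t}}\left[e^{i(\omega_\pi t-\eta\pi/4)}+\left|\frac{g_Fg_{F'}}{\bar E_F\bar E_{F'}}\right|^{1/2}\Big(\frac{\omega_\pi}{\omega_0}\Big)^{3/2}e^{i(\omega_0t+\eta\pi/4)}\right]+O(t^{-3/2}). \tag{14}
$$

For spin 1, $\chi=|0,0\rangle$, and $A=\hat N_0$, the oscillating term in Eq. (13) is $\frac89\mathrm{Re}\,X$. When $g_0g_2>0$, the frequencies $\omega_\pi$ and $\omega_0$ are those identified numerically in Ref. [10]. Equation (14) shows that they are exact at all couplings and supplies their amplitudes and phases. When $g_0g_2<0$, the second frequency lies above $3|U_2|$.

### C. Magic fields

We now take spin 1 with arbitrary nonresonant parameters, $\chi=|0,0\rangle$, and $A=\hat N_0=\mathrm{diag}(2,0)$.

There are at most two bound states, $E_+>E_-$. Both exist on a set $\mathcal K$ of momenta, which is a finite union of intervals (Appendix A). At $K=\pi$ the problem is that of an isolated site. Since $D_0D_1\neq0$, the set $\mathcal K$ contains a neighborhood of $\pi$, and $\omega=E_+-E_-$ equals $\Omega$ at that point.

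The null vectors of $S-V$ satisfy $\sqrt2U_2u_1=(s_0-U_0)u_0$. Writing $\gamma_\pm=\mathrm{Res}_{E_\pm}G_{00}>0$, we find from Eq. (12)

$$
B(t)=4\int_{\mathcal K}\frac{dK}{2\pi}\,W\cos\omega t,\qquad W=\gamma_+\gamma_-\frac{s_0(E_+)-s_0(E_-)}{\omega}. \tag{15}
$$

The weight $W$ is positive because $s_0$ increases with $E$. Let $\delta N(t)=B(t)+R(t)$ denote the deviation of $\langle\hat N_0\rangle_t$ from its stationary value (11).

**The oscillation always dies out:** $\delta N=O(t^{-\alpha})$ for some $\alpha>0$.

For $q=0$ this is Eq. (14). For $q\ne0$, both bands lie on the algebraic curve (7) in the $(E,w)$ plane. This curve is irreducible, being a polynomial image of a nondegenerate hyperbola in $(\sigma,y)$.

Suppose that $\omega$ were constant on an interval. The curve would share an arc with its translate by $\omega$ along the $E$ axis, and would therefore equal that translate. Its defining polynomial would then have infinitely many roots $E$ for each $w$ in an interval, which is impossible.

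Thus $\omega$ is nonconstant on each interval of $\mathcal K$. Both $\omega$ and $W$ are analytic up to the endpoints (Appendix A), so van der Corput's lemma [17] and (c) give the claim.

**The decay is never faster than $t^{-1/2}$.** Suppose that $\omega-\Omega=O(|K-\pi|^p)$ with $p\geq2$. This always holds with $p=2$, since $w$ vanishes quadratically at $K=\pi$. Positivity of $W$ gives, for large $T$,

$$
\frac1T\int_{-T}^{T}\Big(1-\frac{|t|}{T}\Big)B(t)\cos\Omega t\,dt\ \ge\ 2\int_{\mathcal K}\frac{dK}{2\pi}\,W\,\frac{\sin^2[(\omega-\Omega)T/2]}{[(\omega-\Omega)T/2]^2}\ \ge\ cT^{-1/p},
$$

with $c>0$. This is incompatible with $B=o(t^{-1/p})$. Together with (c), it yields

$$
\limsup_{t\to\infty}\,t^{1/p}\,|\delta N(t)|>0. \tag{16}
$$

**At magic fields the decay is no faster than $t^{-1/4}$.** We may take $p=4$ whenever $d\omega/dw=0$ at $w=0$.

Expanding $s_a=E-\epsilon_a-w/[2(E-\epsilon_a)]+O(w^2)$ shows that $2\,dE_\pm/dw=\langle(E_\pm-Z)^{-1}\rangle$ at $w=0$, where the average is taken in the single-site eigenstate. Put

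$$
\cos2\theta=\frac{U_2-2q}{\Omega},\qquad d_\pm=\Big(U_0-\frac{U_2}{2}\Big)^2-\frac{(\Omega\pm2q)^2}{4},
$$

so that $d_+d_-=D_0D_1$. Then

$$
2\frac{d\omega}{dw}\Big|_{w=0}=-\frac{(\Omega+2q)\cos^2\theta}{d_+}-\frac{(\Omega-2q)\sin^2\theta}{d_-}=-\frac{U_2\,\mathcal P(q)}{4\Omega D_0D_1}, \tag{17}
$$

$$
\mathcal P(q)=(2U_0-U_2)^2(9U_2-2q)-(9U_2-4q)(9U_2^2-6U_2q+8q^2). \tag{18}
$$

Equation (16) therefore holds with $p=4$ at every nonresonant root of this cubic. The roots do not depend on $J$.

Such a root exists whenever $U_2D\ne0$ and $U_2\ne2U_0$. To see this, note that a cubic has a real root, and that $q=0$ is not one because $\mathcal P(0)=36U_2D$. If $d_\mp=0$ at a root, the numerator in Eq. (17) forces $(\Omega\mp2q)d_\pm=0$. This implies $U_2=2U_0$ or $q=0$, both of which are excluded.

**Weak spin-dependent interaction.** In the regime relevant to $^{23}$Na and $^{87}$Rb, we can list all the frequencies. Fix $J$ and $U_0\ne0$, write $q=\nu U_2$ with $\nu$ bounded, and let $U_2$ be small. Statement (b) then applies.

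Set $\gamma=|U_0|/\sqrt{U_0^2+w}$ and $E=U_0/\gamma+U_2e$. The bound-state condition becomes $e(e-2\nu+\gamma)=2\gamma^2+O(U_2)$. Its roots are simple, so

$$
\frac{\omega}{|U_2|}=\sqrt{(2\nu-\gamma)^2+8\gamma^2}+O(U_2), \tag{19}
$$

with an error analytic in $w$, $\nu$, and $U_2$.

The derivative of the square root with respect to $\gamma$ is a positive multiple of $9\gamma-2\nu$, and $d\gamma/dw<0$. By the implicit function theorem, $d\omega/dw$ vanishes on a single strictly monotone curve $\nu=\frac92\gamma(w)+O(U_2)$, and $d^2\omega/dw^2>0$ on that curve. Its endpoints are two magic fields,

$$
q_\pi=\frac92U_2+O(U_2^2),\qquad q_0=\frac92\,\frac{U_2|U_0|}{\sqrt{U_0^2+16J^2}}+O(U_2^2). \tag{20}
$$

Stationary phase applied to Eq. (15) now gives three cases.

1. For $q$ outside the closed interval with endpoints $q_0$ and $q_\pi$, there are two $t^{-1/2}$ components, from $K=0$ and $K=\pi$.
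2. For $q$ strictly inside it, a nondegenerate minimum of $\omega(K)$ adds a third $t^{-1/2}$ component. Its frequency is $\frac{4\sqrt2}{3}|q|+O(U_2^2)$.
3. At $q=q_\pi$ or $q=q_0$, the stationary point at $K=\pi$ or $K=0$ is exactly quartic. The envelope decays as $t^{-1/4}$.

### D. Discussions

The single-site frequency survives at any $J$ because the relative hopping vanishes at $K=\pi$. The damping is a dephasing among different momenta $K$. At a root of Eq. (18), the two bound pairs have equal effective masses at $K=\pi$, so the leading dephasing cancels.

The effect is large in a deep lattice. For $J\ll|U_0|$, Eq. (19) shows that the spread of $\omega(K)$ falls from order $|U_2|J^2/U_0^2$ at zero field to order $|U_2|J^4/U_0^4$ at $q_\pi$. Appendix B shows that differences of effective hopping govern the dephasing for any number of atoms.

## V. Emergence of long-range spin correlations

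We next study $\langle\hat F^z_i\hat F^z_j\rangle_t$ on the ballistic scale $(x_1,x_2)=(i,j)/2Jt$. Let $\varphi$ be bounded and continuous, and let it vanish near the diagonal.

The bound part of the state stays localized in $i-j$, so it drops out of sums weighted by $\varphi$. The continuum part approaches the free evolution of $\psi^{\rm out}$. For free walkers, $(x_1,x_2)$ converges in distribution to $(\sin k_1,\sin k_2)$, with momenta weighted by the squared Fourier amplitude [18]. Applying this in each channel, we obtain, for every $f$ and $q$,

$$
\lim_{t\to\infty}\sum_{i,j}\varphi\Big(\frac{i}{2Jt},\frac{j}{2Jt}\Big)\langle\hat F^z_i\hat F^z_j\rangle_t=\int_{(-1,1)^2}\frac{\varphi(x_1,x_2)\,C(x_1,x_2)\,dx_1dx_2}{\pi^2\sqrt{(1-x_1^2)(1-x_2^2)}}, \tag{21}
$$

$$
C=2\,\overline{\hat\psi^{{\rm out}\dagger}(f_z\otimes f_z)\,\hat\psi^{\rm out}}.
$$

The bar averages over the four solutions of $\sin k_{1,2}=x_{1,2}$. The kinetic energy is $\zeta=-2J(\cos k_1+\cos k_2)$, the relative velocity is $v=2J|x_1-x_2|$, and $w=\zeta^2+v^2$.

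Following Ref. [10], we put each of two spin-1 atoms in the state $(|1\rangle+e^{i\vartheta}|{-1}\rangle)/\sqrt2$. The pair has weight $1/2$ in the uncoupled channels $|{\pm1},{\pm1}\rangle$, where $f_z\otimes f_z=1$. It has weight $1/2$ in $|1,-1\rangle$, where $f_z\otimes f_z=-1$. Atoms converted to $|0,0\rangle$ do not contribute.

**Release from one site.** Equation (8) gives, at any field,

$$
C=v^2\Big[\frac1{v^2+g_2^2}-\overline{|G_{11}(2q+\zeta+i0)|^2}\Big]. \tag{22}
$$

At $q=0$ we have $G_{11}=(iv-U_0)/[(iv-g_0)(iv-g_2)]$. Since $g_0^2-U_0^2=4U_2(U_2-U_0)$,

$$
C=\frac{4U_2(U_2-U_0)\,v^2}{\mathcal D},\qquad \mathcal D=(v^2+g_0^2)(v^2+g_2^2). \tag{23}
$$

The correlation is negative everywhere off the diagonal for $0<U_2/U_0<1$. It vanishes identically at the two endpoints and is positive otherwise. This agrees with the numerical signs at $U_2/U_0=\pm0.3$ in Ref. [10] and shows that they do not persist to all ratios.

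Comparing $|g_0|$ with $|g_2|$ alone would place the reversal at $U_2=2U_0$. Interference between $F=0$ and $F=2$ moves it to $U_2=U_0$.

**Release from adjacent sites.** Up to a phase, $\psi(r)=(\delta_{r,1}+\delta_{r,-1})\chi/\sqrt2$. At $q=0$ we have $\Xi=e^{ik}$ on the band, so Eq. (8) becomes

$$
\hat\psi^{\rm out}=\sqrt2\,i\sin k\,(V-\zeta)(iv-V)^{-1}\chi .
$$

The $|1,-1\rangle$ diagonal element of $(V-\zeta)(iv-V)^{-1}$ is $-1+(iv-\zeta)G_{11}$. Therefore

$$
C=\frac2{\mathcal D}\,\overline{\sin^2k\,\big[(g_2-\zeta)^2(v^2+g_0^2)-v^2(U_0-U_2-\zeta)^2-(\zeta U_0-g_0g_2)^2\big]}.
$$

Terms odd in $\zeta$ cancel in the average. The even part of the bracket is $4U_2[U_0v^2+(U_2-U_0)\zeta^2]$. Using $\zeta^2\sin^2k=v^2\cos^2k$ and $\overline{\sin^2k}=(1-x_1x_2)/2$, we find

$$
C=\frac{4U_2v^2}{\mathcal D}\,\big[U_2-(2U_0-U_2)x_1x_2\big]. \tag{24}
$$

The sign now depends on position and changes across the hyperbola $x_1x_2=U_2/(2U_0-U_2)$. For atoms near opposite fronts, $x_1x_2\to-1$, it is the sign of $U_0U_2$, as observed in Ref. [10]. For small $|U_2/U_0|$, atoms moving together near the same front have the opposite correlation.

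## VI. Conclusion

We have solved the two-atom spinor QW for arbitrary spin and quadratic Zeeman shift and derived its long-time spin dynamics. At zero field, the two-frequency law holds at all nonzero couplings and for all spins. A field can add a third frequency and can slow the decay from $t^{-1/2}$ to $t^{-1/4}$. The long-range spin correlations have closed forms, which locate their sign changes exactly.

Some questions remain open. With three or more coupled channels, our decay rate for the remainder requires the hypothesis of (b), although the remainder always tends to zero. At finite field, we have listed all frequencies only for weak spin-dependent interaction. For more than two atoms, our result is restricted to strong coupling.

## Appendix A: The remainder

Let $\rho(E)=-\pi^{-1}\mathrm{Im}\,G(E+i0)$. The continuum part of the state has on-site amplitude $c(t)=\int dE\,e^{-iEt}\rho(E)\chi$. When the eigenvalues lie outside the closed bands, Eq. (9) gives $R=\int\frac{dK}{2\pi}(R_1+R_2)$, with

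$$
R_1=2\,\mathrm{Re}\sum_j\int dE\,e^{i(E_j-E)t}\,\frac{\beta_j^\dagger\Gamma\rho(E)\chi}{E_j-E},\qquad R_2=-i\int_t^\infty c^\dagger\Gamma c\,dt'. \tag{A1}
$$

The amplitudes in the energy integrals are semialgebraic functions of $E$ and of the parameters $w,E_j,\beta_j$. For such a function $\Phi$, the number of intervals of continuity and monotonicity of its real and imaginary parts is bounded uniformly in the parameters [19]. The second mean value theorem then gives, on any bounded interval $I$,

$$
\Big|\int_Ie^{-iEt}\Phi\,dE\Big|\le\frac{\text{const}}{t}\,\sup_I|\Phi|. \tag{A2}
$$

**Proof of (b).** The set $\mathcal B$ of points $(E,w)$ in the closed bands, with $0\le w\le16J^2$, is compact. The determinant is continuous and nonzero on it. Hence $\rho$ is uniformly bounded, and the poles stay a fixed distance from $\mathcal B$. Since $\|\beta_j\|\le1$, Eq. (A2) gives $R_1=O(t^{-1})$ and $c=O(t^{-1})$. It follows that $R_2=O(t^{-1})$.

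**Proof of (c).** We first locate the zeros of the determinant on $\mathcal B$. If $(S-V)u=0$, the imaginary part of $u^\dagger(S-V)u$ gives $\sum_av_a|u_a|^2=0$. Both components of $u$ are nonzero because $V_{01}\ne0$. Thus $v_0=v_1=0$, and $E$ is at a band edge.

The condition $D_0D_1\neq0$ excludes $w=0$, and $D\ne0$ excludes $s_0=s_1=0$. Suppose that $s_0=0$; the other case follows by exchanging labels. Then $V_{00}\ne0$ and $s_1=D/V_{00}$.

We use $\kappa=s_0$ as a local coordinate. With $\Delta=\epsilon_1-\epsilon_0$,

$$
E=\epsilon_0\pm\sqrt{w+\kappa^2},\qquad s_1^2=\Delta^2\mp2\Delta\sqrt{w+\kappa^2}+\kappa^2 .
$$

Setting $\kappa=0$ shows that $\Delta\ne0$ and fixes $\pm\sqrt w$. There is thus at most one such *edge point* $(E_c,w_c)$ for each channel. At this point,

$$
\partial_\kappa\det(S-V)=-\frac{V_{01}^2}{V_{00}}\ne0,\qquad \partial_w\det(S-V)=-V_{00}\,\partial_ws_1\ne0 .
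$$

The determinant therefore has a unique nearby zero $\kappa_0(w)$, which is real analytic and has a simple zero at $w_c$. Locally,

$$
G=\frac{\Lambda(w)}{\kappa-\kappa_0}+G_{\rm reg}(\kappa,w),
$$

where $G_{\rm reg}$ is real analytic and $\Lambda$ is a real symmetric matrix of rank one. Since $\Gamma$ is antisymmetric,

$$
\Lambda\Gamma\Lambda=0. \tag{A3}
$$

In a small energy window at the edge we have $\kappa=iv$, with $|E-\epsilon_0\mp\sqrt w|$ comparable to $v^2$, and

$$
\rho=\frac{\Lambda}{\pi}\frac{v}{v^2+\kappa_0^2}+O(v). \tag{A4}
$$

When $\kappa_0$ has the physical sign, there is a bound state with

$$
E_j=\epsilon_0\pm\sqrt{w+\kappa_0^2},\qquad \beta_j=\frac{\kappa_0\Lambda\chi}{E_j-\epsilon_0}.
$$

Both expressions are analytic in $w$ through $w_c$. Away from edge points, bound states are simple zeros of the determinant and are also analytic. This proves the statements about $\mathcal K$, $\omega$, and $W$ used in Sec. IV C.

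Outside neighborhoods of the edge points, the proof of (b) applies. It remains to estimate the windows.

*Emerging bound state.* In the window, $|E_j-E|\ge\text{const}\,(\kappa_0^2+v^2)$. By Eqs. (A3) and (A4), the amplitude in $R_1$ is $O(|\kappa_0|v/(\kappa_0^2+v^2))=O(1)$. Its contribution is $O(t^{-1})$.

*Other bound state.* Here the amplitude is $O(1+v/(v^2+\kappa_0^2))$. Equation (A2) bounds the integral by $O(1/|\kappa_0|t)$. Alternatively, we integrate the absolute value over $v^2<1/t$ and apply Eq. (A2) to the rest, which gives $O(t^{-1/2})$. The contribution is therefore $O(h)$, where

$$
h(t)=\min\{t^{-1/2},\,(|\kappa_0|t)^{-1}\}.
$$

*Continuum term.* The same estimate gives $c=\phi(t)\Lambda\chi+O(t^{-1})$, with a scalar $\phi=O(h)$. By Eq. (A3), $c^\dagger\Gamma c=O(h/t)$, so $R_2=O(h)$.

If two edge points share the same $w_c$, there are also cross terms $\phi^*\phi'=O((1+|t|)^{-1})$. The two windows are separated in energy, so the frequencies in these terms are bounded away from zero. Integration from $t$ to $\infty$ then acts as convolution with a Schwartz function and gives $O(t^{-1})$.

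Finally, $|\kappa_0|\ge\text{const}\,|w-w_c|\ge\text{const}\,(|K|-K_c)^2$, where $K_c\in[0,\pi)$ corresponds to $w_c$. Hence

$$
R=O\Big(\int_{\mathbb R}dx\,\min\{t^{-1/2},(x^2t)^{-1}\}\Big)=O(t^{-3/4}).
$$

## Appendix B: The effective Hamiltonian for $N$ atoms

We release $N\geq2$ bosons of any spin from one site, in a state $\sum_j\chi_j|j\rangle$ of fixed magnetization. Here $|j\rangle$ are the single-site eigenstates, with energies $\mathcal E_j$. We assume that each $\mathcal E_j$ is simple and differs from the $J=0$ energies of all configurations that occupy several sites. We then let $J\to0$ with all other parameters fixed.

At total momentum $K$, each $\mathcal E_j$ is an isolated eigenvalue and the hopping has norm at most $2NJ$. Analytic perturbation theory [20] gives a band $E_j(K)$ with eigenvector $|j\rangle+O(J)$. Thus, uniformly in time,

$$
\langle\hat N_m\rangle_t=\sum_{j,l}\chi_j^*\chi_l\,\langle j|\hat N_m|l\rangle\int\frac{dK}{2\pi}e^{i[E_j(K)-E_l(K)]t}+O(J). \tag{B1}
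$$

A term of order $J^p$ in $E_j(K)$ carries the phase $e^{iK\ell}$ only if its $p$ hops translate the cluster by $\ell$ sites. This requires $p\ge N|\ell|$ and $p\equiv N\ell\pmod 2$. Therefore

$$
E_j(K)=\bar{\mathcal E}_j+2(-J)^N\tau_j\cos K+O(J^{N+2}),\qquad \tau_j=N!\,\langle j|\mathcal R_{N-1}\cdots\mathcal R_1|j\rangle, \tag{B2}
$$

where $\bar{\mathcal E}_j$ is the band average. The error bound also holds for two derivatives in $K$.

In Eq. (B2), $\mathcal R_k=P_k(\mathcal E_j-H^{(k)})^{-1}P_k$. The operator $H^{(k)}$ is the $J=0$ spin Hamiltonian with atoms $1,\dots,k$ on one site and the rest on another. The projector $P_k$ symmetrizes each group, and the inverse is taken on its range. The factor $N!$ is the product of the bosonic factors $\sqrt{k(N-k+1)}$ for $k=1,\dots,N$. Effective hopping of spinless clusters was used, for example, in Ref. [21].

Suppose that $\tau_j\ne\tau_l$, and put $x=J^Nt$. Dropping the error in Eq. (B2) changes the integral in Eq. (B1) by $O(J^2x)$. On the other hand, both integrals are $O(x^{-1/2})$ by van der Corput's lemma. The smaller of these bounds is at most of order $J^{2/3}$. If all $\tau_j$ are distinct, we conclude that

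$$
\langle\hat N_m\rangle_t=\sum_{j,l}\chi_j^*\chi_l\,\langle j|\hat N_m|l\rangle\,e^{i(\bar{\mathcal E}_j-\bar{\mathcal E}_l)t}\,\mathcal J_0\big(2J^N(\tau_j-\tau_l)t\big)+O(J^{2/3}) \tag{B3}
$$

uniformly in $t$, where $\mathcal J_0$ is the Bessel function. For $N=2$, $f=1$, and $q=0$, we have $\tau_F=2/g_F$, and Eq. (B3) reduces to the strong-coupling formula of Ref. [10].

For spin 1, the spectral assumptions hold when $U_2\neq0$ and both $U_2/U_0$ and $q/U_0$ are small. The single-site Hamiltonian is then tridiagonal with nonzero off-diagonal elements, so its levels are simple. Splitting the cluster changes its energy by a nonzero multiple of $U_0$, up to small corrections. To first order in these ratios,

$$
\tau_j=\frac{N}{(N-1)!\,U_0^{N-1}}\Big[1-\frac{U_2}{U_0}\,\frac{\langle j|\hat{\mathbf F}^2|j\rangle-2N}{N}\Big].
$$

At $q=0$ these values are all distinct, so Eq. (B3) applies for every $N$. In a field, the first-order difference $\tau_j-\tau_l$ vanishes when the two levels have equal $\langle\hat{\mathbf F}^2\rangle$. For $N=2$ this happens at $q=9U_2/2$, in agreement with Eq. (20).
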